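\documentclass{siamltex}

\usepackage{amsfonts,amssymb,amsmath}

\DeclareMathAlphabet{\itbf}{OML}{cmm}{b}{it}
\def\bb{{{\itbf b}}}
\def\bh{{{\itbf h}}}
\def\bk{{{\itbf k}}}
\def\bp{{{\itbf p}}}
\def\bq{{{\itbf q}}}
\def\br{{{\itbf r}}}
\def\bv{{{\itbf v}}}
\def\bw{{{\itbf w}}}
\def\bx{{{\itbf x}}}
\def\by{{{\itbf y}}}
\def\bzeta{{\boldsymbol{\zeta}}}
\def\bxi{{\boldsymbol{\xi}}}
\def\balpha{{\boldsymbol{\alpha}}}
\def\bbeta{{\boldsymbol{\beta}}}
\def\eps{{\varepsilon}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Fourth-Moment Expansion for Wave Focusing in a Random Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave can be refocused behind a scattering medium by time reversal, and the contrast of the focal spot is governed by a fourth-order moment of the Green's function. Garnier and S\o lna gave an expansion of this moment in the scintillation regime of the white-noise paraxial model, and deduced the signal-to-noise ratio for a mirror with elements of finite size. Earlier proofs of such expansions estimate integrals with fast phases. Here we show that no such estimate is needed. The equation itself forces the error to concentrate near a quadratic cone, while the triangle inequality dominates it by means of a fixed measure that gives no mass to this cone. The full expansion follows for every medium with an integrable power spectral density, and so do the covariance and the signal-to-noise ratio of the refocused wave.
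\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Wave Focusing in a Random Medium}{A Short Proof of the Fourth-Moment Expansion}

\section{Introduction}

Light that has crossed a strongly scattering layer forms a speckle pattern, yet it can be brought to a focus if the incident wavefront is suitably shaped \cite{vellekoop07}. The right wavefront is the phase conjugate of the one that a source at the target would produce, so that the experiment can be analyzed as a time-reversal experiment \cite{mosk12}. The refocused field is quadratic in the Green's function of the medium. To decide whether the focal spot stands out from the surrounding speckle, one therefore needs a moment of order four.

Garnier and S\o lna carried out this analysis in \cite{focusing}. Their central result \cite[Proposition 3.1]{focusing} expresses the Fourier transform of the fourth-order moment, in the scintillation regime, as seven explicit terms plus a remainder that vanishes in $L^1$. It is stated there as an extension of the result of \cite{fourth}, in which the two radii of the problem are equal.

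The proof in \cite{fourth} inserts the expansion into the moment equation, shows that the oscillatory source terms left over have small integrals, and concludes by a Gronwall argument. Bal and Nair \cite{balnair} later treated moments of all orders, by expanding the solution operator and estimating the cancellations produced by its phases. Under additional hypotheses on the medium they obtain a rate in operator norm and reach longer propagation distances, two points that we do not pursue. The martingale method of Gu and Komorowski \cite{gu} answers a different question, the convergence in law of the Fourier modes of a narrow beam.

In this paper we prove the expansion of \cite{focusing} without estimating any oscillatory integral. Let $\eps$ be the small parameter. In the Fourier domain the moment equation reads $\partial_z F=-i\eps^{-1}\Omega F+\nu*F$, where $\Omega$ is a quadratic form and $\nu$ is a finite signed measure. The error $W$ in the Gaussian summation rule is a combination of four solutions of equations of this type. Two observations suffice:

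- the derivative $\partial_zF$ solves the same equation as $F$ and is bounded initially, so it stays bounded. Hence $\|\Omega W\|_{L^1}=O(\eps)$, and $W$ is small away from the cone $\{\Omega=0\}$.

- if every phase is replaced by one, then $|W|$ is bounded by the convolution of the initial condition with a fixed measure, and this measure gives no mass to the cone. Hence $W$ is small near the cone too.

The first observation is an instance of the bounded derivative principle of Kreiss \cite{kreiss}. A bound of the same kind appears, as a regularity estimate for a one-dimensional model of the moment equation, in Bal and Wang \cite[Theorem 2.1]{balwang}. The choice of variables, the $L^1$ setting, and the three-term form of the summation rule come from \cite{fourth}. Our contribution is to combine the two observations, which replaces the analysis of the phases altogether. We quote only the moment equations of the model and the theorem on bounded perturbations of semigroups.

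Section \ref{sec:model} recalls the model. The expansion is stated as Proposition \ref{prop:main} and proved in Section \ref{sec:regime}. In Section \ref{sec:refocus} we derive the remaining propositions of \cite{focusing}, which give the mean, the covariance, and the signal-to-noise ratio of the refocused wave.

\section{Time-Reversal Model}
\label{sec:model}%
We keep the setting and notation of \cite{focusing}. A mirror of radius $R_{\rm m}$, made of elements of radius $\rho_0$, lies in the plane $z=0$. It records the field of a point source at $(\by,L)$, $\by\in\RR^2$, and sends back its complex conjugate. We set $r_0^2=R_{\rm m}^2+\rho_0^2$.

\subsection{The Refocused Field in the White-noise Paraxial Regime}
The paraxial Green's function at wavenumber $k_0$ obeys the It\^o-Schr\"odinger equation \cite{dawson84,coupled}
$$
d\hat G(z,\bx,\bx')=\frac{i}{2k_0}\Delta_\bx\hat G\,dz+\frac{ik_0}{2}\hat G\circ dB(z,\bx),
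\qquad \hat G(0,\bx,\bx')=\delta(\bx-\bx'),
$$
where the real Brownian field $B$ has covariance $\min\{z,z'\}C(\bx-\bx')$. Our only assumption is that the medium has an integrable power spectral density:
\begin{equation}
\label{eq:hyp}
\frac{k_0^2}{4}C(\bx)=\int c(\bk)e^{i\bk\cdot\bx}d\bk,
\qquad c\geq0 \mbox{ even},\qquad
\gamma=\int c(\bk)d\bk=\frac{k_0^2C({\bf 0})}{4}<\infty .
\end{equation}
This follows from the hypothesis $C\in L^1$, $C({\bf 0})<\infty$ of \cite{fourth}. Up to a constant factor, the field observed at $(\bx,L)$ after time reversal is
\begin{align}
\hat u_{\rm tr}(\bx;\by)&=\iint u_0(\bx',\by')\,\hat G(L,\bx,\bx')\overline{\hat G(L,\by,\by')}\,d\bx'd\by',\\
\nonumber
u_0(\bx,\by)&=\exp\Big(-\frac{|\bx+\by|^2}{4r_0^2}-\frac{|\bx-\by|^2}{4\rho_0^2}\Big).
\end{align}
In particular $\overline{\hat u_{\rm tr}(\bx;\by)}=\hat u_{\rm tr}(\by;\bx)$.

\subsection{The Moment Equations}
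Consider $M_1=\EE[\hat u_{\rm tr}(\bx;\by)]$ and $M_2=\EE[\hat u_{\rm tr}(\bx_1;\by_1)\hat u_{\rm tr}(\bx_2;\by_2)]$ as functions of the propagation distance $z$. By It\^o's formula they solve closed equations in $L^2$ \cite{dawson84,fourth}. The first one is
\begin{equation}
\label{eq:M1}
\partial_zM_1=\frac{i}{2k_0}(\Delta_\bx-\Delta_\by)M_1+\Big(\frac{k_0^2}{4}C(\bx-\by)-\gamma\Big)M_1,
\qquad M_1|_{z=0}=u_0 .
\end{equation}
In the variables defined by
$$
\bx_{1,2}=\frac{\br_1\pm\br_2+\bq_1\pm\bq_2}{2},\qquad
\by_{1,2}=\frac{\br_1\pm\br_2-\bq_1\mp\bq_2}{2},
$$
the second one is
\begin{align}
\label{eq:M2}
\partial_zM_2&=\frac{i}{k_0}\big(\nabla_{\br_1}\cdot\nabla_{\bq_1}+\nabla_{\br_2}\cdot\nabla_{\bq_2}\big)M_2
+\Big(\frac{k_0^2}{4}(V_1+V_2-V_3)-2\gamma\Big)M_2,\\
\nonumber
M_2|_{z=0}&=\exp\Big(-\frac{|\br_1|^2+|\br_2|^2}{2r_0^2}-\frac{|\bq_1|^2+|\bq_2|^2}{2\rho_0^2}\Big),
\end{align}
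with
$$
V_1=\sum_\pm C(\bq_2\pm\bq_1),\qquad V_2=\sum_\pm C(\br_2\pm\bq_1),\qquad V_3=\sum_\pm C(\bq_2\pm\br_2).
$$
These potentials correspond to the three pairings of the four points, in which $\bx_1$ is paired with $\by_1$, $\by_2$, and $\bx_2$, respectively.

Let $\hat M_2$ be the Fourier transform of $M_2$ in $(\bq_1,\bq_2,\br_1,\br_2)$, with the convention $\hat g(\bxi)=\int g(\bx)e^{-i\bxi\cdot\bx}d\bx$ and the dual variable $\bv=(\bxi_1,\bxi_2,\bzeta_1,\bzeta_2)\in\RR^8$. Then
\begin{equation}
\label{eq:hatM2}
\partial_z\hat M_2=-(i\Omega+2\gamma)\hat M_2+(\mu_1+\mu_2-\mu_3)*\hat M_2,
\qquad
\Omega(\bv)=\frac{\bxi_1\cdot\bzeta_1+\bxi_2\cdot\bzeta_2}{k_0}.
\end{equation}
Here $\mu_j$ is the positive measure on $\RR^8$, of mass $2\gamma$, such that
\begin{gather*}
(\mu_j*g)(\bv)=\sum_\pm\int c(\bk)\,g\big(\bv-\bp_j^\pm(\bk)\big)d\bk,\\
\bp_1^\pm(\bk)=(\pm\bk,\bk,{\bf 0},{\bf 0}),\qquad
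\bp_2^\pm(\bk)=(\pm\bk,{\bf 0},{\bf 0},\bk),\qquad
\bp_3^\pm(\bk)=({\bf 0},\bk,{\bf 0},\pm\bk).
\end{gather*}

\section{The Fourth-Order Moment in the Scintillation Regime}
\label{sec:regime}%
The scintillation regime is the limit $\eps\to0$ after the substitutions
\begin{equation}
C\to\eps C,\qquad r_0\to r_0/\eps,\qquad\rho_0\to\rho_0/\eps,\qquad L\to L/\eps ,
\end{equation}
which we indicate by a superscript $\eps$. We introduce
\begin{align*}
\widetilde M^\eps(z,\bv)&=\hat M_2^\eps(z/\eps,\bv)\,e^{iz\Omega(\bv)/\eps},
& K(z)&=(2\pi)^8e^{-2\gamma z},\\
\phi_a^\eps(\bxi)&=\frac{a^2}{2\pi\eps^2}\exp\Big(-\frac{a^2|\bxi|^2}{2\eps^2}\Big),
& \frac{2}{R_0^2}&=\frac1{r_0^2}+\frac1{\rho_0^2},
\end{align*}
and
\begin{equation}
\label{def:A}
A(z,\bxi,\bzeta)=\frac{1}{2(2\pi)^2}\int\Big[\exp\Big(\frac{k_0^2}{4}\int_0^zC\big(\bx+\frac{\bzeta}{k_0}t\big)dt\Big)-1\Big]e^{-i\bxi\cdot\bx}d\bx .
\end{equation}
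If $C\notin L^1$, this Fourier transform is taken in the sense of distributions. In all cases, expanding the exponential and using (\ref{eq:hyp}) gives
\begin{equation}
\label{eq:Aseries}
2A(z,\cdot,\bzeta)=\sum_{n\geq1}\frac{g_{z,\bzeta}^{*n}}{n!},
\qquad g_{z,\bzeta}(\bk)=c(\bk)\int_0^ze^{it\bk\cdot\bzeta/k_0}dt .
\end{equation}
Thus $z\mapsto2A(z,\cdot,\bzeta)$ is continuous with values in $L^1(\RR^2)$, and its norm is at most $e^{\gamma z}$. We can now state \cite[Proposition 3.1]{focusing}.

\begin{proposition}
\label{prop:main}%
Assume (\ref{eq:hyp}) and write
$$
A_1^\pm=A\Big(z,\frac{\bxi_2\pm\bxi_1}{2},\frac{\bzeta_2\pm\bzeta_1}{\eps}\Big),\qquad
A_2^\pm=A\Big(z,\frac{\bzeta_2\pm\bxi_1}{2},\frac{\bxi_2\pm\bzeta_1}{\eps}\Big).
$$
Then
\begin{align}
\nonumber
\widetilde M^\eps(z,\bv)={}&K(z)\phi^\eps_{\rho_0}(\bxi_1)\phi^\eps_{\rho_0}(\bxi_2)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)\\
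\nonumber
&+K(z)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)
\Big[\sum_\pm\phi^\eps_{\rho_0}\Big(\frac{\bxi_1\mp\bxi_2}{\sqrt2}\Big)A_1^\pm+A_1^+A_1^-\Big]\\
\label{eq:main}
&+K(z)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{\rho_0}(\bxi_2)
\Big[\sum_\pm\phi^\eps_{R_0}\Big(\frac{\bxi_1\mp\bzeta_2}{\sqrt2}\Big)A_2^\pm+A_2^+A_2^-\Big]+R^\eps(z,\bv),
\end{align}
where $\sup_{z\in[0,Z]}\|R^\eps(z,\cdot)\|_{L^1(\RR^8)}\to0$ as $\eps\to0$, for every $Z>0$.
\end{proposition}

Subsection \ref{sub:rule} shows that the first two pairings decouple and that the third one disappears. Subsection \ref{sub:explicit} computes what is left. Throughout, $0\leq z\leq Z$, $0<\eps\leq1$, and $\|\cdot\|$ is the $L^1$-norm of a function or the total variation of a measure.

\subsection{The Gaussian Summation Rule}
\label{sub:rule}%
Let
$$
f(\bv)=\phi^1_{\rho_0}(\bxi_1)\phi^1_{\rho_0}(\bxi_2)\phi^1_{r_0}(\bzeta_1)\phi^1_{r_0}(\bzeta_2),
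\qquad f^\eps(\bv)=\eps^{-8}f(\bv/\eps).
$$
In this subsection we only use that $f$ is a probability density with $\Omega f\in L^1$.

Multiplication by $e^{-it\Omega/\eps}$ defines a strongly continuous group $T_t$ of isometries of $L^1(\RR^8)$. For a finite signed measure $\nu$, the operator $H_\nu g=-i\eps^{-1}\Omega g+\nu*g$, with domain $\{g\in L^1:\Omega g\in L^1\}$, is a bounded perturbation of its generator. Hence \cite[Section 3.1]{pazy} $H_\nu$ generates a strongly continuous semigroup $e^{zH_\nu}$, with norm at most $e^{z\|\nu\|}$, given by the Duhamel series
\begin{equation}
\label{eq:duhamel}
e^{zH_\nu}=\sum_{n\geq0}\ \int_{0<t_1<\cdots<t_n<z}T_{z-t_n}(\nu*)T_{t_n-t_{n-1}}\cdots(\nu*)T_{t_1}\,dt_1\cdots dt_n .
\end{equation}
We denote by $F$, $F_1$, $F_2$, $F_0$ the functions $e^{zH_\nu}f^\eps$ for $\nu=\mu_1+\mu_2-\mu_3$, $\mu_1$, $\mu_2$, $0$, respectively. In each case $\|\nu\|\leq6\gamma$. The series also converges in $L^2$, so (\ref{eq:hatM2}) gives $\hat M_2^\eps(z/\eps)=K(z)F(z)$. We want to estimate
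$$
W=F-F_1-F_2+F_0 .
$$

{\it Away from the cone $\{\Omega=0\}$.}
A semigroup commutes with its generator, so
$$
-i\eps^{-1}\Omega\,e^{zH_\nu}f^\eps=e^{zH_\nu}H_\nu f^\eps-\nu*e^{zH_\nu}f^\eps .
$$
Since $\Omega$ is quadratic, $\|H_\nu f^\eps\|\leq\eps\|\Omega f\|+6\gamma$. The right-hand side is therefore bounded in $L^1$, and adding the four contributions gives
\begin{equation}
\label{eq:away}
\|\Omega W(z)\|\leq N\eps,\qquad N=4e^{6\gamma Z}\big(\|\Omega f\|+12\gamma\big).
\end{equation}

{\it Near the cone.}
Substituting $\nu=\mu_1+\mu_2-\mu_3$ in (\ref{eq:duhamel}) writes $F$ as a sum over all words $j_1\cdots j_n$ in the letters $1,2,3$. The words made only of $1$'s add up to $F_1$, those made only of $2$'s add up to $F_2$, and the empty word, which is counted in both, gives $F_0$. So $W$ is the sum over the set ${\cal J}$ of words that contain a $3$, or both a $1$ and a $2$. Since $|T_tg|=|g|$, we have almost everywhere
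\begin{equation}
\label{eq:near}
|W(z)|\leq\Gamma*f^\eps,\qquad
\Gamma=\sum_{j_1\cdots j_n\in{\cal J}}\frac{Z^n}{n!}\,\mu_{j_1}*\cdots*\mu_{j_n}.
\end{equation}
The measure $\Gamma$ depends neither on $\eps$ nor on $z$, and its mass is at most $e^{6\gamma Z}$.

Each product in $\Gamma$ has $\mu_3$ or $\mu_1*\mu_2$ as a factor. For any fixed $\bv$ and any choice of signs,
\begin{align*}
k_0\Omega\big(\bv+\bp_3^\pm(\bk)\big)&=\pm|\bk|^2+\mbox{an affine function of }\bk,\\
k_0\Omega\big(\bv+\bp_1^\pm(\bk)+\bp_2^\pm(\bk')\big)&=\bk\cdot\bk'+\mbox{an affine function of }(\bk,\bk').
\end{align*}
These polynomials are nonzero, so their zero sets have Lebesgue measure zero. Hence $\mu_3$ and $\mu_1*\mu_2$ give no mass to any translate of the cone, and by Fubini's theorem
\begin{equation}
\label{eq:null}
\Gamma(\{\Omega=0\})=0 .
\end{equation}

We now use (\ref{eq:away}) where $|\Omega|>\sqrt\eps$ and (\ref{eq:near}) elsewhere:
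$$
\sup_{z\in[0,Z]}\|W(z)\|\leq N\sqrt\eps+\iint{\bf 1}_{\{|\Omega(\bp+\eps\bw)|\leq\sqrt\eps\}}\,f(\bw)\,d\bw\,\Gamma(d\bp).
$$
If $\Omega(\bp)\neq0$, then for each $\bw$ the indicator vanishes once $\eps$ is small enough. By (\ref{eq:null}) and dominated convergence the integral tends to zero. We have proved the following form of the Gaussian summation rule.

\begin{proposition}
\label{prop:rule}%
Assume (\ref{eq:hyp}). For every $Z>0$ and every probability density $f$ with $\Omega f\in L^1$,
$$
\sup_{z\in[0,Z]}\|F(z)-F_1(z)-F_2(z)+F_0(z)\|\stackrel{\eps\to0}{\longrightarrow}0 .
$$
\end{proposition}

{\bf Remark.}
The argument is not special to order four. For a moment of any order there is one letter for each pair of points. A pair $(\bx_j,\bx_l)$ or $(\by_j,\by_l)$ produces the quadratic part $\pm|\bk|^2$, and two distinct pairs of type $(\bx_j,\by_l)$ with a common point produce $\pm\bk\cdot\bk'$. The other words are those whose distinct letters are disjoint pairs of type $(\bx_j,\by_l)$. By inclusion-exclusion their sum is a finite combination of functions $e^{zH_\nu}f^\eps$, so both estimates apply as above. We do not need this extension here.

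\subsection{The Explicit Form of the Expansion}
\label{sub:explicit}%
Set $\widetilde F_j=e^{iz\Omega/\eps}F_j$, so that $\widetilde F_0=f^\eps$. By Proposition \ref{prop:rule} we may replace $\widetilde M^\eps$ by $K(\widetilde F_1+\widetilde F_2-f^\eps)$. The function $\widetilde F_1$ solves
$$
\partial_z\widetilde F_1(z,\bv)=\sum_\pm\int c(\bk)\exp\Big(\frac{iz}{\eps k_0}\bk\cdot(\bzeta_2\pm\bzeta_1)\Big)\widetilde F_1\big(z,\bv-\bp_1^\pm(\bk)\big)d\bk .
$$
For fixed $(\bzeta_1,\bzeta_2)$ the operators on the right are convolutions in $(\bxi_1,\bxi_2)$, so they all commute, for both signs and all $z$. The solution operator is thus the product of the exponentials of their two integrals in $z$. By (\ref{eq:Aseries}) this gives
\begin{equation}
\label{eq:F1}
\widetilde F_1(z,\bv)=f^\eps(\bv)+\sum_{\emptyset\neq S\subseteq\{+,-\}}2^{|S|}\int f^\eps\big(\bv-\bp_S(\bk)\big)\,a_S(z,\bk,\bv/\eps)\,d\bk,
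\end{equation}
where now $\bk=(\bk_s)_{s\in S}\in\RR^{2|S|}$ and
$$
\bp_S(\bk)=\sum_{s\in S}\bp_1^s(\bk_s),\qquad
a_S(z,\bk,\bv)=\prod_{s\in S}A(z,\bk_s,\bzeta_2+s\bzeta_1).
$$

It remains to take $a_S$ out of the integral. The linear map $\kappa_S(\bv)=\big((\bxi_2+s\bxi_1)/2\big)_{s\in S}$ satisfies $\kappa_S(\bp_S(\bk))=\bk$. Replace the argument $\bk$ of $a_S$ by $\kappa_S(\bv)$. Since $\bp_S$ has no $\bzeta$-components, the substitution $\bv=\bp_S(\bk)+\eps\bw$ bounds the resulting $L^1$-error by
$$
2^{|S|}\int f(\bw)\sup_{z\in[0,Z]}\big\|a_S\big(z,\cdot+\eps\kappa_S(\bw),\bw\big)-a_S(z,\cdot,\bw)\big\|\,d\bw .
$$
The supremum is at most $e^{2\gamma Z}$. It tends to zero for each $\bw$, because the set $\{a_S(z,\cdot,\bw):z\in[0,Z]\}$ is compact in $L^1$ and translations converge to the identity uniformly on compact sets. So the error vanishes by dominated convergence.

After this replacement the term of index $S$ is $\prod_{s\in S}A_1^s$ times the Gaussian integral
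$$
2^{|S|}\int f^\eps\big(\bv-\bp_S(\bk)\big)d\bk=\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)\times
\begin{cases}
\phi^\eps_{\rho_0}\big((\bxi_1\mp\bxi_2)/\sqrt2\big)&\mbox{if }S=\{\pm\},\\
1&\mbox{if }S=\{+,-\}.
\end{cases}
$$
The second case holds because $(\bk_+,\bk_-)\mapsto(\bk_+-\bk_-,\bk_++\bk_-)$ has Jacobian $4$. The first one is the case $a=b=\rho_0$ of
\begin{equation}
\label{eq:gauss}
2\int\phi^\eps_a(\bxi-\bk)\phi^\eps_b(\bxi'-\bk)d\bk=\phi^\eps_R\Big(\frac{\bxi-\bxi'}{\sqrt2}\Big),\qquad\frac2{R^2}=\frac1{a^2}+\frac1{b^2}.
\end{equation}
Thus $K(\widetilde F_1-f^\eps)$ yields the second line of (\ref{eq:main}).

Exchanging $\bxi_2$ and $\bzeta_2$ preserves $\Omega$ and turns $\mu_1$ into $\mu_2$. The same computation therefore applies to $\widetilde F_2$, except that (\ref{eq:gauss}) is used with $a=\rho_0$, $b=r_0$, and $R=R_0$. So $K(\widetilde F_2-f^\eps)$ yields the third line of (\ref{eq:main}). The first line is $Kf^\eps$. This completes the proof of Proposition \ref{prop:main}.

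\section{Refocusing at the Source Point}
\label{sec:refocus}%
The statistics of the focal spot can be read directly from Proposition \ref{prop:rule}, without integrating the seven terms of (\ref{eq:main}). They involve the bounded continuous function
$$
D(\bx,\balpha)=\exp\Big(\frac{k_0^2}{4}\int_0^LC\big(\bx-\balpha\frac{z}{k_0}\big)dz\Big).
$$

For the mean we follow \cite{focusing}. Put $\br=(\bx+\by)/2$ and $\bq=\bx-\by$ in (\ref{eq:M1}). On the Fourier mode $e^{i\eps\balpha\cdot\br}$ the differential operator is $-\eps\balpha\cdot\nabla_\bq/k_0$. Integration along characteristics shows that, at distance $L/\eps$,
$$
M_1^\eps=\frac{r_0^2e^{-\gamma L}}{4\pi}\int\exp\Big(i\eps\balpha\cdot\br-\frac{r_0^2|\balpha|^2}{4}-\frac{\eps^2|\bq-\balpha L/k_0|^2}{4\rho_0^2}\Big)D(\bq,\balpha)d\balpha .
$$
Let $U^\eps(\bx)=\hat u^\eps_{\rm tr}(\by/\eps+\bx;\by/\eps)$ be the field at offset $\bx$ from a source at $\by/\eps$. Then $\bq=\bx$ and $\eps\br\to\by$, and dominated convergence gives the mean focal spot.

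\begin{proposition}
\label{prop:mean}%
Under (\ref{eq:hyp}),
\begin{equation}
\label{eq:mean}
\EE[U^\eps(\bx)]\stackrel{\eps\to0}{\longrightarrow}{\cal U}(\bx)=\frac{r_0^2e^{-\gamma L}}{4\pi}\int\exp\Big(i\balpha\cdot\by-\frac{r_0^2|\balpha|^2}{4}\Big)D(\bx,\balpha)d\balpha .
\end{equation}
\end{proposition}

We turn to the fluctuations. The moment $\EE[U^\eps(\bx+\bh/2)\overline{U^\eps(\bx-\bh/2)}]$ is the value of $M_2^\eps$ at distance $L/\eps$ and at the point
\begin{equation}
\label{eq:point}
\br_1=2\by/\eps+\bx,\qquad\bq_2=\bx,\qquad\bq_1=\br_2=\bh/2 .
\end{equation}
Let $M^{(j)}$ be the inverse Fourier transform of $K(L)F_j(L)$. It is the solution at distance $L/\eps$ of the scaled equation (\ref{eq:M2}) with $V_1+V_2-V_3$ replaced by $V_j$, where $V_0=0$. By Proposition \ref{prop:rule},
$$
M_2^\eps-M^{(1)}=M^{(2)}-M^{(0)}+o(1)\qquad\mbox{uniformly on }\RR^8 .
$$
Now $M^{(1)}=M_1^\eps(\bx_1,\by_1)M_1^\eps(\bx_2,\by_2)$, because both sides solve the same initial value problem. At the point (\ref{eq:point}) the left-hand side is therefore exactly the covariance.

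The right-hand side is again found along characteristics. On the mode $e^{i\eps(\bzeta\cdot\br_1+\bxi\cdot\bq_2)}$ the differential operator in (\ref{eq:M2}) is $-\eps(\bzeta\cdot\nabla_{\bq_1}+\bxi\cdot\nabla_{\br_2})/k_0$, and $V_2$ depends only on $(\bq_1,\br_2)$. Hence
\begin{align}
\nonumber
M^{(2)}-M^{(0)}={}&e^{-2\gamma L}\iint\phi^1_{r_0}(\bzeta)\phi^1_{\rho_0}(\bxi)\,e^{i\eps(\bzeta\cdot\br_1+\bxi\cdot\bq_2)}\\
\nonumber
&\times\exp\Big(-\frac{\eps^2|\bq_1-\bzeta L/k_0|^2}{2\rho_0^2}-\frac{\eps^2|\br_2-\bxi L/k_0|^2}{2r_0^2}\Big)\\
\label{eq:cross}
&\times\big[D(\br_2+\bq_1,\bxi+\bzeta)D(\br_2-\bq_1,\bxi-\bzeta)-1\big]d\bzeta d\bxi .
\end{align}
We insert (\ref{eq:point}), pass to the limit by dominated convergence, and set $\balpha=\bxi+\bzeta$, $\bbeta=\bxi-\bzeta$, so that $d\bzeta d\bxi=d\balpha d\bbeta/4$. The result is the following.

\begin{proposition}
\label{prop:cov}%
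Under (\ref{eq:hyp}), the covariance of $U^\eps(\bx+\bh/2)$ and $U^\eps(\bx-\bh/2)$ converges as $\eps\to0$ to
\begin{align}
\nonumber
&\Big(\frac{r_0\rho_0}{4\pi}\Big)^2e^{-2\gamma L}\iint\exp\Big(-\frac{r_0^2+\rho_0^2}{8}(|\balpha|^2+|\bbeta|^2)+\frac{r_0^2-\rho_0^2}{4}\balpha\cdot\bbeta\Big)\\
\label{eq:cov}
&\hspace*{1.3in}\times e^{i(\balpha-\bbeta)\cdot\by}\big[D(\bh,\balpha)D({\bf 0},\bbeta)-1\big]d\balpha d\bbeta ,
\end{align}
which is independent of $\bx$.
\end{proposition}

Finally take $\by={\bf 0}$ and $L>0$, and let $C(\bx)=\sigma^2l_c\widetilde C(|\bx|/l_c)$ with $\sigma>0$ and $\widetilde C(0)=1$. Then $\gamma=\sigma^2k_0^2l_c/4$ and $D({\bf 0},\balpha)=D_0(|\balpha|)$, where
$$
D_0(t)=\exp\Big(\gamma L\int_0^1\widetilde C\Big(\frac{tLs}{k_0l_c}\Big)ds\Big).
$$
By (\ref{eq:hyp}) the function $C$ vanishes at infinity, so ${\cal U}(\bx)$ tends to the background value $e^{-\gamma L}$ as $|\bx|\to\infty$. As in the definition of the peak intensity in \cite{focusing}, this background is measured after the limit $\eps\to0$. The peak intensity is thus ${\cal I}_{\rm p}=|{\cal U}({\bf 0})-e^{-\gamma L}|^2$.

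The noise intensity ${\cal I}_{\rm b}=\lim_{\eps\to0}{\rm Var}\,U^\eps(\bx)$ is (\ref{eq:cov}) with $\bh=\by={\bf 0}$. It is positive by Jensen's inequality, because (\ref{eq:hyp}) shows that $C$ has a positive average under every centered Gaussian law. We evaluate both intensities in polar coordinates, with $|\balpha|=\sqrt2a/r_0$ in (\ref{eq:mean}) and $(|\balpha|,|\bbeta|)=(2a/\ell,2b/\ell)$ in (\ref{eq:cov}), where $\ell^2=r_0^2+\rho_0^2$. The angular integral in (\ref{eq:cov}) gives the modified Bessel function $I_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{t\cos\theta}d\theta$, and we obtain the contrast of the focal spot.

\begin{proposition}
\label{prop:snr}%
The signal-to-noise ratio ${\rm SNR}_{\rm tr}={\cal I}_{\rm p}/{\cal I}_{\rm b}$ is independent of the offset $\bx$ at which the variance is measured, and
\begin{align*}
{\cal I}_{\rm p}={}&e^{-2\gamma L}\Big|\int_0^\infty ae^{-a^2/2}\Big[D_0\Big(\frac{\sqrt2a}{r_0}\Big)-1\Big]da\Big|^2,\\
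{\cal I}_{\rm b}={}&\Big(\frac{2r_0\rho_0}{\ell^2}\Big)^2e^{-2\gamma L}\int_0^\infty\!\!\int_0^\infty ab\,e^{-(a^2+b^2)/2}I_0\Big(\frac{r_0^2-\rho_0^2}{\ell^2}ab\Big)\\
&\hspace*{1.5in}\times\Big[D_0\Big(\frac{2a}{\ell}\Big)D_0\Big(\frac{2b}{\ell}\Big)-1\Big]da\,db .
\end{align*}
\end{proposition}

To recover the strong-scattering formula of \cite{focusing}, assume that $\widetilde C(t)=1-t^2/2+o(t^2)$ and let $k_0\to\infty$ with the other parameters fixed. Put $\Lambda=\sigma^2L^3/(6l_c)$. Then $e^{-\gamma L}\to0$, while $e^{-\gamma L}D({\bf 0},\balpha)$ is at most one and tends to $e^{-\Lambda|\balpha|^2/4}$. The integrals become Gaussian, and the one for ${\cal I}_{\rm b}$ factors in the variables $(\bzeta,\bxi)$ of (\ref{eq:cross}):
$$
{\cal I}_{\rm p}\to\frac{1}{(1+\Lambda/r_0^2)^2},\qquad
{\cal I}_{\rm b}\to\frac{1}{(1+\Lambda/r_0^2)(1+\Lambda/\rho_0^2)},\qquad
{\rm SNR}_{\rm tr}\to\frac{1+\Lambda/\rho_0^2}{1+\Lambda/r_0^2}.
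$$

{\bf Remark.}
In \cite[Section 5]{focusing} the focal spot is moved by a linear phase on the mirror. Apart from a constant factor, this multiplies $u_0^\eps$ by $\exp\big(i\eps\bb\cdot(\bx+\by)/(2r_0^2)\big)$. The initial condition for the second moment is then multiplied by $\exp(i\eps\bb\cdot\br_2/r_0^2)$. This only translates $f$, so Proposition \ref{prop:rule} still applies. The integrand of (\ref{eq:cross}) gains the factor $\exp\big(i\eps\bb\cdot(\br_2-\bxi L/k_0)/r_0^2\big)$, which tends to one. Thus (\ref{eq:cov}) is unchanged, and the Gaussian weight in (\ref{eq:mean}) is centered at $\bb/r_0^2$. These are the two formulas on which the discussion of steering and imaging in \cite{focusing} is based.

\section{Conclusion}
The fourth-moment expansion in the scintillation regime follows from a bound on one derivative and from the fact that a nonzero polynomial vanishes on a set of measure zero. The first confines the error in the Gaussian summation rule to a neighborhood of the cone $\{\Omega=0\}$, and the second shows that it has vanishing mass there. Two explicitly solvable pairings remain. In the time-reversal experiment one of them is the product of the means, and the other one, minus its coherent part, is the covariance of the speckle around the focal spot. The only property of the medium that enters is the integrability of its power spectral density.

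\begin{thebibliography}{99}

\bibitem{balnair}
{\sc G. Bal and A. Nair},
{\em Complex Gaussianity of long-distance random wave processes},
arXiv:2402.17107, 2024.

\bibitem{balwang}
{\sc G. Bal and C. Wang},
{\em Optimal error bounds on the exponential integrator for dispersive equations with highly concentrated potential},
arXiv:2602.22068, 2026.

\bibitem{dawson84}
{\sc D. Dawson and G. Papanicolaou},
{\em A random wave process},
Appl. Math. Optim., 12 (1984), pp.~97--114.

\bibitem{coupled}
{\sc J. Garnier and K. S\o lna},
{\em Coupled paraxial wave equations in random media in the white-noise regime},
Ann. Appl. Probab., 19 (2009), pp.~318--346.

\bibitem{fourth}
{\sc J. Garnier and K. S\o lna},
{\em Fourth-moment analysis for wave propagation in the white-noise paraxial regime},
Arch. Ration. Mech. Anal., 220 (2016), pp.~37--81; arXiv:1410.6907.

\bibitem{focusing}
{\sc J. Garnier and K. S\o lna},
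{\em Focusing waves through a randomly scattering medium in the white-noise paraxial regime},
arXiv:1608.00154, 2016.

\bibitem{gu}
{\sc Y. Gu and T. Komorowski},
{\em Gaussian fluctuations from random Schr\"odinger equation},
arXiv:2005.14591, 2020.

\bibitem{kreiss}
{\sc H.-O. Kreiss},
{\em Problems with different time scales for partial differential equations},
Comm. Pure Appl. Math., 33 (1980), pp.~399--439.

\bibitem{mosk12}
{\sc A. P. Mosk, A. Lagendijk, G. Lerosey, and M. Fink},
{\em Controlling waves in space and time for imaging and focusing in complex media},
Nature Photonics, 6 (2012), pp.~283--292.

\bibitem{pazy}
{\sc A. Pazy},
{\em Semigroups of Linear Operators and Applications to Partial Differential Equations},
Springer, New York, 1983.

\bibitem{vellekoop07}
{\sc I. M. Vellekoop and A. P. Mosk},
{\em Focusing coherent light through opaque strongly scattering media},
Opt. Lett., 32 (2007), pp.~2309--2311.

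\end{thebibliography}

\end{document}
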